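# The Bollobás–Meir Conjecture Holds in Every Dimension k ≥ 21

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $P$ be a finite set of points in the unit cube $[0,1]^k$, and let a segment $e$ between two of them have weight $|e|^k$. In 1992 Bollobás and Meir conjectured that $P$ always has a tour of total weight at most $2k^{k/2}$, the weight needed for two opposite corners. The conjecture is true for $k=2$ and false for $k=3$. Gordeev recently proved it up to a factor $1+o(1)$ as $k\to\infty$, but it has remained undecided in every dimension $k\ge4$. We obtain the following results.

- The conjecture is true for all $k\ge 21$, and pairs of opposite corners are the only extremal sets.
- For $k\ge21$ there is even a Hamiltonian path of weight at most $k^{k/2}$. This also gives the exact constants for spanning trees and perfect matchings.
- In every dimension there is a tour of weight at most $(2k+4)k^{k/2}$.

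The exact constants for $3\le k\le20$ remain open.

## 1 Introduction

Suppose that wireless devices in a bounded region pass a message around a ring, and that the energy of a transmission is a power of the distance it covers. If the exponent is smaller than the dimension, the cheapest ring can become arbitrarily expensive as devices are added. If the exponent equals the dimension, its cost stays bounded however many devices there are. One would then like to know the worst placement.

To state this precisely, let $c_k$ be the smallest number such that every finite set $P\subset[0,1]^k$ has a cyclic ordering $p_1,\dots,p_n$ with
$$\sum_{i=1}^n|p_i-p_{i+1}|^k\le c_k,\qquad\text{where } p_{n+1}:=p_1 .$$
Two opposite corners show that $c_k\ge2k^{k/2}$. Newman [7] proved that $c_2=4$. Bollobás and Meir [4] showed that $c_k\le\frac23\,9^kk^{k/2}$, and conjectured that $c_k=2k^{k/2}$ for all $k$. Balogh, Clemen and Dumitrescu [1] lowered the base $9$ to $6.709$, and to $2.91+o(1)$ for large $k$. They observed that an inscribed regular tetrahedron gives $c_3\ge2^{7/2}>2\cdot3^{3/2}$, and kept the conjecture for $k\ge4$. They also conjectured that the constant for Hamiltonian paths is $k^{k/2}$ when $k\ge7$. Gordeev [6] removed the exponential gap by proving $c_k\le2\mathrm e(k+1)k^{k/2}$ and $c_k=(2+o(1))k^{k/2}$, with analogous results for paths, spanning trees and perfect matchings.

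**Our contribution.** We prove that $c_k=2k^{k/2}$ for every $k\ge21$, and we deduce this from the exact bound for paths. Table 1 lists the results.

| structure | dimension | earlier general bounds [6] | this paper |
|---|---|---|---|
| tour | $k\ge21$ | $2\mathrm e(k+1)$ and $2+o(1)$ | $2$ (tight) |
| path, tree, matching | $k\ge21$ | asymptotically tight | $1$ (tight) |
| tour | $3\le k\le20$ | $2\mathrm e(k+1)$ | $2k+4$ |

*Table 1: Upper bounds on $\sum|e|^k$, in units of $k^{k/2}$.*

Our starting point is the analysis of online range assignment by de Berg, Markovic and Umboh [2], who bound sums of powers of nearest-neighbor distances in the plane. Above the critical exponent they need only that long edges come from well-separated points, and they pay for an edge with a volume bounded by paraboloid-like surfaces. At the critical exponent this loses a logarithmic factor, so they instead charge each edge to a disk around its midpoint.

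We use both arguments, at different scales. Short edges span arbitrarily many scales, and we charge each of them to a paraboloid cap over its midpoint. The other edges span a bounded range of scales, where separation is enough and gives much better constants. This covers $P$ by two cheap paths. If the paths cannot be joined within the budget, we show that $P$ consists of two small clusters, and we treat that case directly.

Several other ingredients have precedents. Packing arguments for such sums go back to Gilbert and Pollak [5] and are used in [1, 4, 6]. Gordeev's bounds rest on a generalized ball packing. Section 2 should be seen as a weighted form of that approach, and we claim no priority for the use of least-squares tours or half-balls. The quadratic weight is Blichfeldt's [3]. Treating short edges separately and then merging paths greedily appears in [1]. The exact result comes from the estimates in Sections 3.1 and 3.2 together with the joining argument in Section 3.3.

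**Notation.** Let $k\ge2$ and $Q:=[0,1]^k$. The $n$ points of $P$ are distinct; repeated points could be visited consecutively at no cost. The *relative length* of a segment is $\operatorname{len}(pq):=|p-q|/\sqrt k$, and for a graph $H$ on $P$ we put
$$\operatorname{cost}(H):=\sum_{e\in H}\operatorname{len}(e)^k .$$
The conjecture thus asks for a tour of cost at most $2$. A tour on one point has no edges, a tour on two points uses the same segment twice, and a path may be a single point.

We write $v_k$ for the volume of the unit ball. The *cap* with center $q$ and radius $\rho$ is the function
$$g_{q,\rho}(x):=\max\Big(0,\,1-\frac{|x-q|^2}{\rho^2}\Big),\qquad\text{for which}\qquad\int_{\mathbb R^k}g_{q,\rho}=\frac{2v_k\rho^k}{k+2}.\tag{1}$$

## 2 Tours in arbitrary dimension

**Charging edges to caps.** A *least-squares tour* is a tour that minimizes the sum of the squared edge lengths. The *charging cap* $g_e$ of an edge $e$ is the cap of radius $|e|/2$ centered at the midpoint of $e$. Charging caps may overlap, but their total height is bounded, however much their radii differ.

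**Lemma 2.1.** *If $T$ is a least-squares tour, then $\sum_{e\in T}g_e(x)\le2$ for every $x\in\mathbb R^k$.*

*Proof.* Orient $T$. Let its $i$-th edge $e_i$ run from $a_i=m_i-u_i$ to $b_i=m_i+u_i$. For $i\ne j$, reversing the part of $T$ from $b_i$ to $a_j$ replaces $e_i$ and $e_j$ by $a_ia_j$ and $b_ib_j$. (For adjacent edges the tour stays the same.) By minimality,
$$2|m_i-m_j|^2+2|u_i-u_j|^2=|a_i-a_j|^2+|b_i-b_j|^2\ge4|u_i|^2+4|u_j|^2 .$$
By the parallelogram law this is equivalent to
$$|m_i-m_j|^2\ge|u_i+u_j|^2 .\tag{2}$$

Translate so that $x=0$. Put $w_i:=g_{e_i}(0)$ and $W:=\sum_iw_i$, and assume $W>0$. Summing over ordered pairs, we have
$$\sum_{i\ne j}w_iw_j|m_i-m_j|^2=2W\sum_iw_i|m_i|^2-2\Big|\sum_iw_im_i\Big|^2,\tag{3}$$
$$\sum_{i\ne j}w_iw_j|u_i+u_j|^2=2W\sum_iw_i|u_i|^2+2\Big|\sum_iw_iu_i\Big|^2-4\sum_iw_i^2|u_i|^2 .$$
Hence (2) implies
$$W\sum_iw_i\big(|u_i|^2-|m_i|^2\big)\le2\sum_iw_i^2|u_i|^2 .$$
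The definition of $w_i$ gives $w_i(|u_i|^2-|m_i|^2)=w_i^2|u_i|^2$. The two sums are therefore equal and positive, so $W\le2$. ∎

The counterpart for separated points is Blichfeldt's inequality. We include its short proof.

**Lemma 2.2 ([3]).** *If the points $q_1,\dots,q_N$ have pairwise distances at least $\sqrt2\,\rho$, then $\sum_ig_{q_i,\rho}(x)\le1$ for every $x\in\mathbb R^k$.*

*Proof.* Take $x=0$, $w_i:=g_{q_i,\rho}(0)$, $W:=\sum_i w_i$ and $U:=\sum_i w_i^2$. Identity (3), applied to the $q_i$, gives
$$2\rho^2(W^2-U)\le2W\sum_iw_i|q_i|^2=2W\rho^2(W-U).$$
Thus $WU\le U$, and so $W\le1$. ∎

**A bound for points in a ball.** Integrating Lemma 2.1 gives our first theorem.

**Theorem 2.3.** *Every finite set in a ball of radius $R$ in $\mathbb R^k$ has a tour $T$ with $\sum_{e\in T}|e|^k\le(2k+4)(2R)^k$. In particular, $c_k\le(2k+4)k^{k/2}$.*

*Proof.* Let the ball $D$ be centered at the origin, and let $T$ be a least-squares tour. Consider an edge $e=ab$ with midpoint $m$, and put $r_e:=|e|/2$. Then
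$$|m|^2+r_e^2=\tfrac12\big(|a|^2+|b|^2\big)\le R^2 .$$
So $D$ contains every point $m+y$ with $|y|\le r_e$ and $\langle y,m\rangle\le0$. By (1) and symmetry, $\int_Dg_e\ge v_kr_e^k/(k+2)$. Lemma 2.1 bounds the sum of these integrals by $2v_kR^k$, which proves the first statement. The second follows because $Q$ lies in a ball of radius $\sqrt k/2$. ∎

## 3 Paths and tours in dimension k ≥ 21

### 3.1 The average height of a cap over a cube

For sharper bounds we average caps over the cubes $Q_a:=[-a,1+a]^k$. If a cap is centered at a corner, at most a $2^{-k}$ fraction of it lies over $Q$. For small caps it therefore pays to enlarge the cube slightly. For large caps we keep $a=0$, but we must account for the part that extends beyond the opposite facets.

Define
$$A_k:=\Gamma\Big(\frac k2+2\Big)\Big(\frac8{\pi k}\Big)^{k/2},\qquad\beta_k:=\frac{k^4}{(k+4)(k+6)(k+8)},\qquad\gamma_k:=k\sqrt{\frac k{\pi(k+3)}} .$$
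For $t>0$ and $\lambda\ge3/2$, let
$$F_k(t):=A_k\exp\big(1.2\,\beta_kt^6\big),\qquad G_{k,\lambda}(t):=A_k\Big(\frac12+\frac{0.307}\lambda\Big)^k\exp(\lambda\gamma_kt).$$

**Lemma 3.1.** *Let $q\in Q$, $t>0$ and $\rho:=t\sqrt{k/2}$.*

*(i) The average of $g_{q,\rho}$ over $Q$ is at least $t^k/F_k(t)$.*

*(ii) For $\lambda\ge3/2$ and $a:=0.307/\lambda$, the average of $g_{q,\rho}$ over $Q_a$ is at least $t^k/G_{k,\lambda}(t)$.*

*Proof.* Let $a\ge0$, and let $J$ be a positive continuous function on $[0,\infty)$ with
$$\int_0^zJ\le\min(2z,\;z+a,\;1+2a)\qquad\text{for all }z\ge0.\tag{4}$$
For $x\in[0,1]$, the interval $[x-z,x+z]\cap[-a,1+a]$ has length $\min(z,x+a)+\min(z,1+a-x)$. This is at least the right-hand side of (4). Integrating over level sets, we obtain
$$\int_{-a}^{1+a}f(|y-x|)\,dy\ge\int_0^\infty f(z)J(z)\,dz$$
for every non-negative, non-increasing function $f$. Applying this to one coordinate at a time gives
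$$\int_{Q_a}g_{q,\rho}\ge\int_{[0,\infty)^k}g_{0,\rho}(z)\prod_{j=1}^kJ(z_j)\,dz .$$

By (1) and $v_k=\pi^{k/2}/\Gamma(k/2+1)$, the integral of $g_{0,\rho}$ over one orthant equals $t^k/A_k$. Let $Z$ be a random vector whose density is proportional to $g_{0,\rho}$. Jensen's inequality yields
$$\int_{Q_a}g_{q,\rho}\ge\frac{t^k}{A_k}\,\mathbb E\prod_jJ(|Z_j|)\ge\frac{t^k}{A_k}\exp\big(k\,\mathbb E\ln J(|Z_1|)\big).\tag{5}$$

The vector $Z$ is distributed as the first $k$ coordinates of a uniform point on the sphere of radius $\rho$ in $\mathbb R^{k+4}$. The standard moment formulas for a sphere give
$$\mathbb EZ_1^6=\frac{15\rho^6}{(k+4)(k+6)(k+8)},\qquad\mathbb E|Z_1|=\frac{\rho\,\Gamma(\frac{k+4}2)}{\sqrt\pi\,\Gamma(\frac{k+5}2)}\le\rho\sqrt{\frac2{\pi(k+3)}},$$
where the inequality follows from the log-convexity of $\Gamma$. Thus $k\,\mathbb EZ_1^6=\frac{15}8\beta_kt^6$ and $k\,\mathbb E|Z_1|\le\gamma_kt$.

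For (i), take $a=0$ and $J(z):=\exp(-0.64z^6)$. Then $J\le1$. Moreover $\int_0^\infty J=\Gamma(7/6)/0.64^{1/6}<1$, since $\Gamma(7/6)<0.928<0.64^{1/6}$. So (4) holds, and (5) is the claimed bound.

For (ii), take $J(z):=2\mathrm e^{-\lambda z}$. Condition (4) holds because
$$J\le2,\qquad\max_{z\ge0}\int_0^z(J-1)=\frac{1-\ln2}\lambda<a,\qquad\int_0^\infty J=\frac2\lambda\le1+2a .$$
Dividing (5) by the volume $(1+2a)^k$ completes the proof. ∎

Let $N(t)$ be the largest number of points in $Q$ whose pairwise relative distances all exceed $t$. Part (ii) of the next lemma consists of the classical bounds of Plotkin [8] and Rankin [9].

**Lemma 3.2.**

*(i) For all $t>0$ we have $N(t)\,t^k\le\min\big(F_k(t),\,G_{k,3/2}(t)\big)$.*

*(ii) If $t^2$ is at least $2/3$, $3/5$, $4/7$ or $1/2$, then $N(t)$ is at most $2$, $4$, $6$ or $k+1$, respectively.*

*Proof.* For (i), apply Lemma 2.2 with $\rho=t\sqrt{k/2}$ and average over the two cubes of Lemma 3.1.

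For (ii), let $x_1,\dots,x_m\in[0,1]$. The convex function $\sum_{i<j}(x_i-x_j)^2$ attains its maximum when all $x_i\in\{0,1\}$, so it is at most $\lfloor m^2/4\rfloor$. Hence among any $m$ points of $Q$ some pair has squared relative distance at most $\lfloor m^2/4\rfloor/\binom m2$. Taking $m=3,5,7$ gives the first three bounds.

Finally, two points of $Q$ at distance more than $\sqrt{k/2}$ span an obtuse angle at the center of $Q$. At most $k+1$ vectors in $\mathbb R^k$ have pairwise negative inner products, which gives the last bound. ∎

### 3.2 Covering the points by two paths

**The construction.** Let $n\ge3$ and $\tau:=0.01$.

1. Take a least-squares tour $T$ of $P$.
2. Delete all edges of relative length more than $\tau$. If there are fewer than two such edges, delete arbitrary further edges until two have been deleted.
3. While there are more than two paths, add a shortest segment that joins endpoints of two different paths.

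The result $H$ consists of two vertex-disjoint paths that cover $P$.

**Analysis.** We split the cost of each edge at the threshold $\tau$. The caps pay for the part below $\tau$, and separation bounds the part above it.

**Lemma 3.3.** *We have*
$$\operatorname{cost}(H)\le2^{k/2+1}G_{k,3}(\tau)+\int_\tau^1\max(N(t)-2,\,0)\,kt^{k-1}\,dt .$$

*Proof.* Put $t_e:=\min(\operatorname{len}(e),\tau)$, and let $L(t)$ be the number of edges of $H$ of relative length more than $t$. Then
$$\operatorname{cost}(H)=\sum_{e\in H}t_e^k+\int_\tau^1L(t)\,kt^{k-1}\,dt .$$

The number of edges added in Step 3 is at most the number of edges of $T$ of relative length more than $\tau$. Hence $\sum_{e\in H}t_e^k\le\sum_{e\in T}t_e^k$.

For $e\in T$, the charging cap $g_e$ dominates the concentric cap of radius $t_e\sqrt k/2$. Apply Lemma 3.1(ii) to this smaller cap, with $\lambda=3$ and $t=t_e/\sqrt2$. Since $G_{k,3}$ is increasing, the average of $g_e$ over $Q_{0.307/3}$ is at least $2^{-k/2}t_e^k/G_{k,3}(\tau)$. These averages sum to at most $2$ by Lemma 2.1, which gives the first term.

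Now fix $t\ge\tau$ with $L(t)>0$. Every edge counted by $L(t)$ is added in Step 3. Just before the first such edge is added, choose one endpoint of each path. The chosen points have pairwise relative distances more than $t$, so there are at most $N(t)$ paths. From then on at most $N(t)-2$ edges are added, and therefore $L(t)\le N(t)-2$. ∎

**Lemma 3.4.** *If $k\ge21$, then $\operatorname{cost}(H)<0.8$.*

*Proof.* By Lemmas 3.2 and 3.3, the cost is at most $E_1+E_2+E_3+E_4$, where
$$E_1:=2^{k/2+1}G_{k,3}(0.01),\qquad E_2:=\int_{0.01}^{0.44}kG_{k,3/2}(t)\,\frac{dt}t,\qquad E_3:=\int_{0.44}^{1/\sqrt2}kF_k(t)\,\frac{dt}t,$$
$$E_4:=2(2/3)^{k/2}+2(3/5)^{k/2}+(k-5)(4/7)^{k/2}.$$
We evaluate these terms for $k=21$ and then show that each of them decreases with $k$.

*The case $k=21$.* Here $A_k<0.03276$, $kA_k<0.688$, $\beta_k<10$ and $\gamma_k<11.09$. Also $(1/2+0.307/1.5)^{21}<6.43\cdot10^{-4}$.

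Let $S(x):=\sum_{i\ge1}x^i/(i\cdot i!)$. Termwise integration shows that, for $c,j>0$ and $0<u<v$,
$$\int_u^v\exp(ct^j)\,\frac{dt}t\le\ln\frac vu+\frac{S(cv^j)}j .$$
For $E_2$ we have $cv^j=1.5\cdot0.44\,\gamma_k<7.32$, and for $E_3$ we have $cv^j=1.2\,\beta_k/8<1.5$. Summing the series gives $S(7.32)<247$ and $S(1.5)<2.32$. Therefore
$$\begin{aligned}
E_1&<2^{11.5}\cdot0.03276\cdot0.603^{21}\cdot\mathrm e^{0.333}&&<0.004,\\
E_2&<0.688\cdot6.43\cdot10^{-4}\cdot(3.79+247)&&<0.112,\\
E_3&<0.688\cdot(0.4745+2.32/6)&&<0.593,\\
E_4&<2\cdot0.01417+2\cdot0.00469+16\cdot0.00281&&<0.083 .
\end{aligned}$$
The total is less than $0.792$.

*From $k$ to $k+1$.* Let $k\ge21$. Using $\Gamma(x+\frac12)\le\sqrt x\,\Gamma(x)$, we get
$$\Big(\frac{A_{k+1}}{A_k}\Big)^2\le\frac4\pi\cdot\frac{k+4}{k+1}\cdot\Big(1+\frac1k\Big)^{-k}\le\frac4\pi\cdot\frac{25}{22}\cdot\frac1{2.65}<0.74^2 .$$
It follows that $(k+1)A_{k+1}<0.78\,kA_k$.

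As functions of a real variable $k$, both $\beta_k$ and $\sqrt\pi\,\gamma_k$ have the form $k\prod_i(1-w_i)^{\theta_i}$, where $w_i=b_i/(k+b_i)$ and $b_i,\theta_i$ are positive constants. With $w:=\sum_i\theta_iw_i$, the derivative of such a function is
$$(1+w)\prod_i(1-w_i)^{\theta_i}\le(1+w)\mathrm e^{-w}\le1 .$$
Hence $\beta_{k+1}-\beta_k\le1$ and $\gamma_{k+1}-\gamma_k<0.565$. Increasing $k$ by one therefore multiplies

- $E_1$ by at most $\sqrt2\cdot0.74\cdot0.603\cdot\mathrm e^{0.017}<1$;
- the integrand of $E_2$ by at most $0.78\cdot0.705\cdot\mathrm e^{0.373}<1$;
- the integrand of $E_3$ by at most $0.78\cdot\mathrm e^{0.15}<1$;
- each term of $E_4$ by at most $\frac{17}{16}\sqrt{2/3}<1$.

This proves the lemma for all $k\ge21$. ∎

### 3.3 Joining the two paths

One more edge turns $H$ into a Hamiltonian path, but this edge alone may have cost close to $1$. We show that an expensive edge is unavoidable only if *all* points of one path are far from *all* points of the other. In that case both paths lie in small balls. Since Theorem 2.3 scales with the radius, the amount by which the joining edge falls short of a diagonal then pays for all other edges.

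**Theorem 3.5.** *Let $k\ge21$. Every finite set $P\subset[0,1]^k$ has a Hamiltonian path with $\sum|e|^k\le k^{k/2}$. The inequality can be made strict unless $P$ consists of two opposite corners.*

*Proof.* The statement is clear for $n\le2$. Let $n\ge3$, and suppose that every Hamiltonian path has cost at least $1$. Write $s(p,q):=\operatorname{len}(pq)^2$, and note that $0.85^{k/2}<0.182$.

Let $X$ and $Y$ be the vertex sets of the two paths of $H$. Take any tours $T_X$ of $X$ and $T_Y$ of $Y$, and any $x\in X$ and $y\in Y$. We can open the tours so that $x$ and $y$ become endpoints, and then add the edge $xy$. Our assumption thus implies
$$\operatorname{cost}(T_X)+\operatorname{cost}(T_Y)+s(x,y)^{k/2}\ge1.\tag{6}$$

> *Claim.* For all $x\in X$ and $y\in Y$ we have $s(x,y)>0.85$.
>
> *Proof.* This holds when $x$ and $y$ are endpoints of their paths. Otherwise, by Lemma 3.4, adding $xy$ to $H$ would give a Hamiltonian path of cost less than $0.8+0.182$.
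>
> Let $x,x'$ be the endpoints of one path, and let $y$ be an endpoint of the other. The case $m=3$ in the proof of Lemma 3.2 gives $s(x,x')+s(x,y)+s(x',y)\le2$. Hence $s(x,x')<0.3$. Closing both paths therefore gives tours of total cost less than $0.8+2\cdot0.3^{k/2}<0.801$. With these tours, (6) shows that $s(x,y)^{k/2}>0.199$ for all $x\in X$ and $y\in Y$. The claim follows. ◁

Choose $x^*\in X$ and $y^*\in Y$ at minimum distance, and write $s(x^*,y^*)=1-\eta$. By the claim, $0\le\eta<0.15$.

For $q\in Q$, let $\bar q$ be its reflection in the center of $Q$. For $u,v\in[0,1]$ we have
$$(u-v)^2+\big(u-(1-v)\big)^2=2\big(u-\tfrac12\big)^2+2\big(v-\tfrac12\big)^2\le1 .$$
Hence $s(p,q)+s(p,\bar q)\le1$ for all $p,q\in Q$. Every $x\in X$ satisfies $s(x,y^*)\ge1-\eta$, so $X$ lies in the ball of radius $\sqrt{\eta k}$ around $\overline{y^*}$. Likewise, $Y$ lies in the ball of that radius around $\overline{x^*}$. Since $n\ge3$, this forces $\eta>0$.

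By Theorem 2.3, each of $X$ and $Y$ has a tour of cost at most $(2k+4)(4\eta)^{k/2}$. Using these tours in (6), we find
$$h(\eta):=(1-\eta)^{k/2}+(4k+8)(4\eta)^{k/2}\ge1 .$$
The function $h$ is convex on $[0,1]$, and $h(0)=1$. Both terms of $h(0.15)$ decrease with $k$ for $k\ge21$, so
$$h(0.15)\le0.85^{10.5}+92\cdot0.6^{10.5}<0.182+0.431<1 .$$
By convexity, $h(\eta)<1$ whenever $0<\eta\le0.15$. This is a contradiction. ∎

The conjecture for $k\ge21$ now follows.

**Theorem 3.6.** *For every $k\ge21$ we have $c_k=2k^{k/2}$, and the only sets whose best tour attains this value are pairs of opposite corners. Moreover, every finite $P\subset[0,1]^k$ has a spanning tree and, if $|P|$ is even, a perfect matching with $\sum|e|^k\le k^{k/2}$. These two bounds and the bound of Theorem 3.5 are tight.*

*Proof.* Take the path of Theorem 3.5. Joining its endpoints adds at most $k^{k/2}$. This gives a tour of weight at most $2k^{k/2}$, and of strictly smaller weight unless $P$ is a pair of opposite corners. The path is itself a spanning tree, and when $|P|$ is even its alternate edges form a perfect matching. Two opposite corners attain all the bounds. ∎

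## 4 Concluding Remarks

We proved the Bollobás–Meir conjecture, and its analogue for paths, in all dimensions $k\ge21$. We did not determine $c_k$ for $3\le k\le20$. For these dimensions we have Theorem 2.3, which together with Theorem 3.6 gives $c_k\le44\,k^{k/2}$ for every $k$.

The threshold $21$ comes from Lemma 3.4, and better bounds on $N(t)$ would lower it. The smallest dimensions need a different argument, however. The $2^{k-1}$ corners with even coordinate sum have pairwise distances at least $\sqrt2$, so every Hamiltonian path on them has weight at least $(2^{k-1}-1)2^{k/2}$. This exceeds $k^{k/2}$ for $3\le k\le6$, and so Theorem 3.5 is false there. For $k=4$ the same set needs a tour of weight exactly $2k^{k/2}$, so a proof in that dimension must handle a second extremal configuration.
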